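\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BD}{\mathrm{BD}}

\title{Sharp Constraints on a Prepared Initial Vacuum from CMB}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Cosmic Microwave Background (CMB) power spectrum bounds the Bogolyubov coefficients of inflation with no ansatz for their phase or scale dependence. We assume that the initial vacuum was prepared by an earlier linear evolution, with two spatial derivatives and no gradient instability, which ended before the observable modes left the horizon. That history is otherwise arbitrary. At each multipole we obtain $\langle\ln(1+|\beta_k|^2)\rangle_\ell\le\ln(C_\ell/C_\ell^{\BD})$, where $C_\ell^{\BD}$ is the Bunch-Davies spectrum, up to an explicit state-independent error. We prove that this inequality is optimal. It forbids both a suppression of power and an excitation that hides from the power spectrum. For constant coefficients only the Bunch-Davies point survives. We also derive a local dispersion relation that recovers $\beta_k/\alpha_k$ from the primordial spectrum, and discuss the limitations of the analysis.
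\end{abstract}

\section{Introduction}\label{intro}

Inflation turns the quantum state of the early universe into the anisotropies of the CMB. Predictions are normally made in the Bunch-Davies (BD) vacuum \cite{bunch}, but the modes need not have entered slow roll in that state. A kinetic era \cite{contaldi}, another pre-inflationary phase \cite{cicoli} or a burst of non-adiabatic evolution \cite{miranda} leaves them in a different vacuum, described by Bogolyubov coefficients $\alpha_k$ and $\beta_k$. One would like to know what the CMB says about these coefficients.

Chandra and Pal \cite{chandra} addressed this question for constant $\alpha$ and $\beta$. They combined the normalization condition, the amplitude of the power spectrum and the equilateral $f_{NL}$. With fewer conditions than unknowns, they found a wide allowed region, with best fits $|\beta|\simeq0.6$ and $0.9$. The strongest general limits known to us combine backreaction \cite{holman} with the near scale invariance of the spectrum, and give $|\beta|\lesssim0.1$ \cite{flauger,aravind}. The spectral part of that argument presumes that an excitation shows up in the spectrum. This need not happen: the calm states of \cite{calm} have arbitrary $|\beta|$ and exactly the BD spectrum. A suitable phase can also raise or lower the power, a freedom used in recent fits \cite{act}. Ganc \cite{ganc} argued that a physical phase should oscillate rapidly with $k$, and adopted this as an ansatz.

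In this article we replace the ansatz by a derivation. We require that the vacuum be the outcome of some earlier linear evolution, in the sense of Section \ref{sec3}, and call it \emph{prepared}. The earlier history can have any duration and any time-dependent masses, sound speeds and mixings. Our main result is
\be\label{headline}
\big\langle\ln(1+|\beta_k|^2)\big\rangle_\ell\;\le\;\ln\frac{C_\ell}{C_\ell^{\BD}}+E_\ell+E'_\ell .
\ee
The average is taken with the CMB window of the multipole $\ell$, and the errors are the same for all prepared vacua. In the Sachs-Wolfe limit they decay exponentially with $\ell$. If the preparation ended at least $\ln2$ e-folds before the present horizon scale left the Hubble radius, their sum in that limit is below $3\times10^{-6}$ for $\ell\ge15$ and a scale-invariant BD spectrum.

Several ingredients have antecedents. Habib, Heitmann and Jungman \cite{habib} identified the primordial spectrum with the modulus of a Jost function and proposed inverse scattering as a way to reconstruct the background; see \cite{mastache,schmidt} for recent work. Global trace identities for particle production are studied in \cite{ageeva}. In spectral theory, the exponential closeness of Weyl functions whose potentials agree on an interval \cite{gesztesy} and the analyticity of half-line reflection coefficients \cite{rybkin} are known. Averages of a logarithm like ours appear in Szeg\H{o}-type theorems \cite{bessonov}, and our inversion formula uses Carleman's device of a quenching factor \cite{aizenberg}.

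The cosmological works cited above either choose the form of $\beta_k$, fix the earlier history, or use the spectrum fully resolved at all $k$. The present analysis goes further in four respects: (i) it bounds $|\beta_k|$ from the projected spectrum $C_\ell$, even when the oscillations in $k$ are too fast to be seen; (ii) it is uniform over earlier histories and non-perturbative in $\beta_k$; (iii) the bound is proved to be optimal; (iv) when the spectrum is resolved, it gives both the modulus and the phase of $\beta_k/\alpha_k$ from a narrow band of wavenumbers. To our knowledge these results are new.

Section \ref{sec2} fixes the notation. In Section \ref{sec3} we define prepared vacua and bound $\beta/\alpha$ at complex wavenumber. Section \ref{sec4} recovers the coefficients from the primordial spectrum, and Section \ref{sec5} derives the CMB constraints. Section \ref{sec6} contains a summary and the limitations. The detailed estimates are in Appendices A and B.

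\section{Review of Mode Functions and Power Spectra}\label{sec2}

Let $\tau$ be conformal time and $x=-\tau$. From the time $\tau_0=-x_0$ onwards we take a quasi-de Sitter stage with $z\propto x^{1/2-\nu}$, as in \cite{chandra}. The Mukhanov variable $v=z\zeta$ then obeys
\be
v_k''+\Big(k^2-\frac{\nu^2-\frac14}{\tau^2}\Big)v_k=0 .
\ee
We assume $3/2\le\nu\le1.56$. Since $n_s=4-2\nu$, this means $0.88\le n_s\le1$, which contains the measured value \cite{planck}. A homogeneous, isotropic, pure Gaussian state has the modes
\be\label{mode}
v_k=\frac{\sqrt{\pi x}}{2}\Big[\alpha_kH^{(1)}_\nu(kx)+\beta_kH^{(2)}_\nu(kx)\Big],\qquad|\alpha_k|^2-|\beta_k|^2=1 .
\ee
A common phase of $\alpha_k$ and $\beta_k$ does not change the state. The state is therefore fixed by the ratio $r$, which also gives the occupation number $n$:
\be
r(k)=\frac{\beta_k}{\alpha_k},\qquad n(k)=|\beta_k|^2=\frac{|r|^2}{1-|r|^2}.
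\ee
The late-time spectrum is $\cP=u\,\cP_{\BD}$, where
\be\label{ps}
\cP_{\BD}=A_s\Big(\frac{k}{k_*}\Big)^{n_s-1},\qquad u=|\alpha_k-\beta_k|^2=\frac{|1-r|^2}{1-|r|^2}.
\ee
We shall use three rearrangements of the last formula:
\begin{align}
\ln u&=\ln(1+n)+2\RE\ln(1-r),\label{id1}\\
u&=1-2\RE r+2n\,(1-\RE r),\label{id2}\\
1/u&=\RE Z,\qquad Z=\frac{1+r}{1-r}.\label{id3}
\end{align}
The circle $|1-r|^2=1-|r|^2$ has $u=1$ and contains every value of $n$. These are the calm states. They show that no bound on $n$ can follow from the power spectrum without some hypothesis on the state.

The angular spectrum of temperature or of $E$-polarization is
\be\label{cl}
C_\ell=4\pi\int_0^\infty\frac{dk}{k}\,\cP(k)\,\Delta_\ell(k)^2,\qquad
\Delta_\ell(k)=\int_0^Dj_\ell(k\chi)\,d\mu_\ell(\chi).
\ee
Here $D$ is the comoving radius of our particle horizon. The second formula expresses causality: the observed multipoles depend linearly on $\zeta$ inside our past light cone, and on nothing outside it \cite{bashinsky,abramo}. We take the radial kernel $\mu_\ell$ to be a finite real measure, with total variation $\|\mu_\ell\|$, and $C_\ell^{\BD}$ to be finite. Nothing else about the transfer function is needed. In the Sachs-Wolfe limit $\mu_\ell$ is a point mass at $\chi\simeq D$.

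\section{Calculation of $\beta/\alpha$ for a Prepared Initial State}\label{sec3}

\subsection{Prepared vacua}\label{sec31}

The state at $\tau_0$ is equivalently specified by
\be
m(k)=-\frac{v_k'(\tau_0)}{v_k(\tau_0)} .
\ee
For real $k$ the Wronskian condition gives $\IM m>0$. We call the vacuum \emph{prepared} if it has the following property.
\begin{quote}
\textbf{(P)} The function $m$ is analytic in the quadrant $\RE k>0$, $\IM k>0$ and continuous up to the half-line $k>0$. On both sets $\IM m>0$.
\end{quote}
In other words, $m$ is a Herglotz function of $k^2$, as the Weyl function of a Sturm-Liouville problem is. We now show that earlier linear evolution produces this property.

Before $\tau_0$, let there be any finite number of fields $\Phi$ with momenta $\Pi$ and Hamiltonian
\be\label{ham}
H_k=\tfrac12\Pi^\dagger K\Pi+\RE(\Pi^\dagger B\Phi)+\tfrac12\Phi^\dagger(M+k^2G)\Phi,\qquad G\ge0 .
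\ee
The matrices are real, independent of $k$ and piecewise continuous in time, and $K,M,G$ are symmetric. They can vary arbitrarily fast, and $M$ can have either sign. The condition $G\ge0$ excludes gradient instabilities. The matrices $V$ and $W$ of field and momentum mode functions obey
\be
V'=KW+BV,\qquad W'=-B^TW-(M+k^2G)V .
\ee
Differentiating the Hermitian matrix $Q=\frac i2(V^\dagger W-W^\dagger V)$ gives
\be\label{flux}
Q'=\IM(k^2)\,V^\dagger GV\ge0
\ee
throughout the quadrant. Real $k$-independent canonical transformations leave $Q$ unchanged. Sudden transitions are therefore allowed, and so is the change of variables from $(\zeta,z^2\zeta')$ to $(v,v')$.

The usual starting states have analytic mode functions with $Q>0$:
\begin{itemize}
\item The instantaneous ground state of a field has $V=1$ and $W=-i\omega$, with $\omega=(c^2k^2+m_0^2)^{1/2}$. Hence $Q=\RE\omega>0$.
\item The BD mode of an earlier accelerating power-law stage decays in the far past when $\IM k>0$. Integrating (\ref{flux}) gives $Q>0$. For real $k$, $Q$ is the positive Wronskian.
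\item The kinetic-era vacuum of \cite{contaldi} is $V=\sqrt\eta\,H_0^{(2)}(k\eta)$, with $\eta$ the conformal time since the singularity. As $\eta\to0$, $Q\to\frac2\pi(1+\frac2\pi\arg k)>0$.
\end{itemize}
Linear evolution preserves analyticity in $k$, and by (\ref{flux}) it preserves $Q>0$. So $V(\tau_0)$ is invertible, and $m=-WV^{-1}$ is analytic with
\be
\IM m=(V^\dagger)^{-1}QV^{-1}>0 .
\ee
For a single field this is (P).

With several fields, suppose that $v=\Phi_1$ is decoupled from the others after $\tau_0$. The wave function at $\tau_0$ is proportional to $\exp(-\frac i2\Phi^\dagger\bar m\Phi)$. At fixed values of the other fields it is a displaced copy of the vacuum with $m=m_{11}$, which satisfies (P). The state of $v$ is thus a mixture of displaced copies of a prepared vacuum, and its spectrum is at least as large as that of this vacuum. Our lower bounds on $C_\ell$ therefore hold for these mixed states too, with $\beta_k$ referring to $m_{11}$. All other statements concern pure states.

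\subsection{The ratio at complex wavenumber}

Put $y=kx_0=\xi+it$, and define
\be
h(y)=\sqrt y\,H^{(1)}_\nu(y),\qquad\lambda(y)=\frac{y\,h'(y)}{h(y)},\qquad F^\#(y)=\overline{F(\bar y)} .
\ee
Since $h^\#=\sqrt y\,H^{(2)}_\nu$, Eq.~(\ref{mode}) gives
\be\label{ratio}
r=-\frac{h}{h^\#}\;\frac{x_0m-\lambda}{x_0m-\lambda^\#}.
\ee
This continues $r$ to the region
\be
\cS=\{\RE k\ge k_1,\ \IM k\ge0\},\qquad k_1=4/x_0 .
\ee
In Appendix A we prove the following. For every prepared vacuum, $r$ is continuous on $\cS$, analytic in its interior, and satisfies $|r|<1$ and
\be\label{key}
|r|\le R(t)\equiv(1+t)\exp\Big(-2t+2\operatorname{arsinh}\frac t4\Big).
\ee
From $1+t\le e^t$, $\operatorname{arsinh}a\le a$ and $e^{\operatorname{arsinh}a}\le1+2a$ we get
\be\label{Rb}
R\le e^{-t/2},\qquad\frac1{1-R}\le\frac{2+t}{t},\qquad R\le(1+t)\Big(1+\frac t2\Big)^2e^{-2t}.
\ee
The factor $e^{-2t}=|e^{2ikx_0}|$ has a simple meaning. Two quanta created together before $\tau_0$ and travelling freely apart are separated by at least $2x_0$ when inflation ends. The important feature of (\ref{key}) is that it contains no reference to the earlier history.

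One consequence is immediate. If $r$ equals a constant on any interval of $k>k_1$, then by Schwarz reflection it equals that constant throughout $\cS$. By (\ref{key}) the constant is zero. Of the region allowed in \cite{chandra}, \emph{only the BD point is a prepared vacuum}.

\section{Calculation of the Coefficients from Power Spectrum}\label{sec4}

In this section $x_0$ is arbitrary, and we assume that $\beta_k$ is bounded for $k\ge k_1$. None of the constants depends on that bound. We use the variable $s=kx_0-4$ and the window
\be
p_N(s)=\frac{e^{-N}N^{s-1}}{\Gamma(s)},\qquad[F]_N=\frac1{I_N}\int_0^\infty p_NF\,ds,\qquad I_N=\int_0^\infty p_N\,ds .
\ee
By Stirling's formula, for large $N$ the window is a bump of width $\sqrt N$ centred at $s\simeq N$, and $I_N\to1$.

\subsection{Local sum rules}

The functions $Z-1$ and $\ln(1-r)$ decay like $r$ away from the real axis. Rotating their integrals onto the ray $\RE k=k_1$ (Appendix B) and using (\ref{id1}) and (\ref{id3}), we find
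\be\label{sum}
\Big|\big[1/u\big]_N-1\Big|\le\delta_N,\qquad
\Big|\big[\ln u\big]_N-\big[\ln(1+n)\big]_N\Big|\le\delta_N,\qquad
\delta_N=\frac{1800\,e^{-N}}{N\,I_N}.
\ee
The first rule measures the vacuum amplitude. With $T(k)=(k/k_*)^{1-n_s}\cP(k)$, it says that $A_s$ is the harmonic mean of $T$, up to a relative error $\delta_N$. Combining the two rules gives
\be\label{gmhm}
\big[\ln(1+|\beta_k|^2)\big]_N=\big[\ln T\big]_N+\ln\big[1/T\big]_N+O(\delta_N).
\ee
The excitation is thus the logarithm of the ratio of the geometric to the harmonic mean of the spectrum. The amplitude $A_s$ has dropped out. This removes the degeneracy between $H^2/\epsilon$ and $|\alpha-\beta|^2$ that affects an analysis with constant coefficients.

\subsection{Dispersion relation}

The same rotation with a Cauchy kernel gives, for all $s_0>0$ and $N>0$,
\be\label{disp}
\begin{gathered}
\IM Z(s_0)=-\frac1\pi\,\mathrm{P}\!\!\int_0^\infty\frac{p_N(s)}{p_N(s_0)}\;\frac{1/u(s)-1}{s-s_0}\,ds+\mathcal E,\\
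|\mathcal E|\le\frac{1800\,\Gamma(s_0)}{\pi s_0N^{s_0}} .
\end{gathered}
\ee
The error vanishes as $N\to\infty$. For $N=s_0$ it is already of order $s_0^{-3/2}e^{-s_0}$, and the window then has width $\sqrt{k/x_0}$ around $k$. Since $\RE Z=1/u$, we obtain
\be
\frac{\beta_k}{\alpha_k}=\frac{Z-1}{Z+1},\qquad|\beta_k|^2=\frac{|Z-1|^2}{4\RE Z},\qquad|\alpha_k|^2=1+|\beta_k|^2 .
\ee
Because $u$ and $1/u$ are bounded, $n_s$ is fixed by the asymptotic slope of $\cP$. Then $A_s$ follows from (\ref{sum}) as $N\to\infty$, and $r$ follows from (\ref{disp}). The primordial spectrum therefore determines the prepared vacuum completely for $k>k_1$, with no input from the bispectrum. In particular, a prepared vacuum that is calm for all $k>k_1$ has $\beta_k=0$ there.

\section{Constraints on the Parameters from CMB}\label{sec5}

We now take $x_0>D$, so that all observable modes were inside the horizon at $\tau_0$. The CMB then averages over the oscillations $e^{2ikx_0}$, and the quantity $1/u$ used in Section \ref{sec4} is not observable. We need a bound in terms of the projected spectrum itself. Boundedness of $\beta_k$ is no longer assumed.

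\subsection{Bound at each multipole}

Let $C_\ell^{>}$ and $C_\ell^{\BD,>}$ be the parts of (\ref{cl}) that come from $k>k_1$. Define the normalized window and its average by
\be
w_\ell(k)=\frac{4\pi\,\cP_{\BD}(k)\,\Delta_\ell(k)^2}{k\,C_\ell^{\BD,>}},\qquad
\langle F\rangle_\ell=\int_{k_1}^\infty w_\ell F\,dk .
\ee
We write $U_\ell=\langle u\rangle_\ell=C_\ell^{>}/C_\ell^{\BD,>}$.

By (\ref{cl}), $w_\ell$ is analytic on $\cS$ and grows at most like $e^{2D\IM k}$. By (\ref{key}), $r$ decays like $e^{-2x_0\IM k}$ up to a power. The decay wins because $x_0>D$, and we can again rotate the contour (Appendix B). With $g(t)=-\ln(1-R(t))$ this gives
\be\label{rot}
|\langle r\rangle_\ell|\le\frac{E_\ell}2,\qquad|\langle\ln(1-r)\rangle_\ell|\le\frac{E_\ell}2,\qquad
E_\ell\equiv2\int_0^\infty|w_\ell(k_1+i\kappa)|\,g(\kappa x_0)\,d\kappa .
\ee
The second average is understood as the limit of integrals up to a cutoff $k_2\to\infty$. The number $E_\ell$ does not depend on the state.

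Suppose that $U_\ell$ is finite. Integrate (\ref{id1}) against $w_\ell$ up to $k_2$, use $\ln u\le\ln U_\ell+u/U_\ell-1$, and let $k_2\to\infty$. With (\ref{rot}) this gives the first inequality below. The second follows from (\ref{id2}), (\ref{rot}) and $1-\RE r\le2$:
\be\label{main}
\boxed{\;\big\langle\ln(1+|\beta_k|^2)\big\rangle_\ell\le\ln U_\ell+E_\ell,\qquad
U_\ell\le1+4\big\langle|\beta_k|^2\big\rangle_\ell+E_\ell .\;}
\ee
Now let $E'_\ell=C_\ell^{\BD}/C_\ell^{\BD,>}-1$. Since $C_\ell^>\le C_\ell$, we have $\ln U_\ell\le\ln(C_\ell/C_\ell^{\BD})+E'_\ell$, and Eq.~(\ref{headline}) follows.

The errors can be bounded in closed form. Choose any $\gamma$ with $D/x_0<\gamma<1$, and define $\theta>0$ by $\cosh\theta=\gamma x_0/D$. Appendix B gives
\be\label{err}
\begin{gathered}
E_\ell\le c(\gamma)\,\Lambda_\ell\,e^{-2\ell\theta},\qquad
E'_\ell\le\frac{\Lambda_\ell\,(k_1D)^{2\ell}}{(2\ell+n_s-1)\,[(2\ell+1)!!]^2},\\
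\Lambda_\ell=\frac{4\pi\,\cP_{\BD}(k_1)\,\|\mu_\ell\|^2}{C_\ell^{\BD,>}},
\end{gathered}
\ee
where $c(\gamma)$ is finite and $c(3/4)<1.9\times10^4$. In the Sachs-Wolfe limit with $n_s=1$, $\Lambda_\ell=2\ell(\ell+1)(1+E'_\ell)$. If $x_0\ge2D$, the choice $\gamma=3/4$ gives $e^{-2\theta}<0.146$, and hence $E_\ell+E'_\ell<3\times10^{-6}$ for all $\ell\ge15$.

\subsection{Optimality of the bound}

Fix $\nu=3/2$, any transfer function of the form (\ref{cl}), and any $U>1$. In Appendix B we construct a sequence of prepared vacua for which
\be\label{sharp}
E_\ell\to0,\qquad U_\ell\to U,\qquad\big\langle\ln(1+|\beta_k|^2)\big\rangle_\ell\to\ln U,\qquad\big\langle|\beta_k|^2\big\rangle_\ell\to\infty .
\ee
So no smaller continuous function can replace $\ln U_\ell$ in (\ref{main}). The logarithm on the left is also needed, since $C_\ell$ gives no upper bound on the mean of $|\beta_k|^2$ itself.

\subsection{Consequences}

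\begin{itemize}
\item \emph{No suppression.} Equation (\ref{headline}) implies $C_\ell\ge C_\ell^{\BD}e^{-E_\ell-E'_\ell}$. Wherever the errors are small, no history of the form (\ref{ham}) that ends before $\tau_0$ can lower the ensemble power appreciably. This holds for any number of fields.

\item \emph{No hidden excitation.} If $C_\ell\le(1+\delta)C_\ell^{\BD}$, the modes with $|\beta_k|\ge b$ carry at most a fraction $(\delta+E_\ell+E'_\ell)/\ln(1+b^2)$ of the window.

\item \emph{No slowly varying ratio.} By (\ref{rot}), every constant $r_0$ obeys $|r_0|\le\langle|r-r_0|\rangle_\ell+E_\ell/2$. A sizeable ratio that is nearly constant across the window, as in \cite{chandra,act}, cannot belong to a prepared vacuum.

\item \emph{No linear effect.} A generic vacuum with small $\beta$ can change $C_\ell$ by a fraction $\pm2|\beta|$. For a prepared vacuum the change in $U_\ell$ lies between $0$ and $4\langle|\beta_k|^2\rangle_\ell$, up to $E_\ell$. For $|\beta_k|\le0.02$ this means at most $0.16\%$ instead of $4\%$.
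\end{itemize}

It is useful to compare the size of the constraint with that of the backreaction bound. What follows is an estimate of sensitivity, not a fit to data. Requiring the energy density of the quanta at $\tau_0$ to be below $\epsilon M_{pl}^2H^2$ \cite{flauger} gives $\int k^3n\,dk\lesssim1/(4A_sx_0^4)$. An occupation number that is uniform up to the wavenumber $k$ must then obey
\be\label{back}
n\lesssim\frac1{A_s(kx_0)^4}.
\ee
Take $A_s=2.1\times10^{-9}$ \cite{planck} and $x_0=2D$. Then (\ref{back}) allows $n\simeq600$ at $k=15/D$ and $n\simeq5$ at $k=50/D$.

By concavity of the logarithm, (\ref{headline}) also holds for averages over a band of multipoles. For $15\le\ell\le50$, the full-sky cosmic variance of the band power is $[2/\sum(2\ell+1)]^{1/2}=2.9\%$. A band measured at its BD value would give $\langle\ln(1+n)\rangle\lesssim0.06$ at two standard deviations, whatever the phases. This is well below the backreaction limit on these scales.

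At high multipoles (\ref{back}) is the stronger bound. There the second inequality in (\ref{main}) shows that the state affects $C_\ell^>$ only at order $n$. The high multipoles can therefore be used to fix the $A_s$ and $n_s$ that enter $C_\ell^{\BD}$.

\section{Summary, Limitations and Future Directions}\label{sec6}

We have shown that a vacuum produced by earlier linear evolution is far more constrained than an arbitrary pair of Bogolyubov coefficients. The ratio $\beta/\alpha$ obeys the history-independent bound (\ref{key}). As a result, (i) each CMB multipole gives the optimal constraint (\ref{main}) on the excitation, and (ii) the resolved primordial spectrum determines the state through (\ref{sum}) and (\ref{disp}). The information found missing in \cite{chandra} is supplied by analyticity.

The main limitation is the hypothesis (P). The calm states show that some hypothesis is unavoidable, but (P) does leave out proposals of interest. It need not hold for states imposed at a $k$-dependent time \cite{danielsson}, for modified dispersion relations, or after a gradient instability. A measured violation of the no-suppression bound would point to physics of that kind, or to a feature later than $\tau_0$.

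We have also worked in linear theory with constant $\nu$, and our constraint is relative to the BD spectrum of that stage. We have not computed the bispectrum or analysed data. The natural next steps are to evaluate $E_\ell$ with full transfer functions, to insert (\ref{headline}) into a CMB likelihood, and to allow for a running of $\nu$.

\appendix
\section{Appendix A}

Here we prove Eq.~(\ref{key}).

\paragraph{Estimate of the Hankel function.}
Let $q=\nu^2-\frac14$, so that $2\le q\le2.2$ and $h''=(q/y^2-1)h$. Writing $h'/h=i+f$ turns this into $f'+2if=q/y^2-f^2$. That equation follows from the integral equation
\be\label{inteq}
f(y)=-i\int_0^\infty e^{-2\sigma}\Big[\frac{q}{(y+i\sigma)^2}-f(y+i\sigma)^2\Big]d\sigma .
\ee
Consider functions continuous on $\RE y\ge2$ and analytic in the interior, with the norm $\sup|yf(y)|$. In this half-plane $|y+i\sigma|\ge2$ and $|y|\le|y+i\sigma|+\sigma$. Therefore
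\be
\int_0^\infty e^{-2\sigma}\frac{|y|\,d\sigma}{|y+i\sigma|^2}\le\int_0^\infty e^{-2\sigma}\Big(\frac12+\frac\sigma4\Big)d\sigma=\frac5{16}.
\ee
The right side of (\ref{inteq}) thus maps the unit ball into the ball of radius $5(q+1)/16\le1$, with Lipschitz constant $5/8$. It has a fixed point $f$.

The function $\exp\int(i+f)\,dy$ solves the equation for $h$, has no zeros, and decays as $\IM y\to+\infty$. The decaying solution is unique up to a factor, so this function is a multiple of $h$. We conclude that
\be\label{hankel}
h(y)\ne0,\qquad|\lambda(y)-iy|\le1\qquad\text{for }\RE y\ge2 .
\ee

\paragraph{Bound on the ratio.}
Let $y=\xi+it$ with $\xi\ge4$ and $t\ge0$. By (\ref{hankel}), $\IM\lambda(\bar y)\ge\xi-1$. The point $\lambda^\#(y)$ is the mirror image of $\lambda(\bar y)$ in the real axis, and $x_0m$ lies in the upper half-plane. Hence
\be
|x_0m-\lambda^\#(y)|\ge\xi-1,\qquad|x_0m-\lambda(\bar y)|\le|x_0m-\lambda^\#(y)| .
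\ee
In particular the denominators in (\ref{ratio}) do not vanish, which proves analyticity and continuity.

Apply Cauchy's estimate to $\lambda-iy$ on discs of radius $\xi-2$. This gives $|\lambda'|\le(\xi-1)/(\xi-2)$ on the segment from $\bar y$ to $y$, so that
\be\label{A1}
\Big|\frac{x_0m-\lambda(y)}{x_0m-\lambda^\#(y)}\Big|\le1+\frac{|\lambda(y)-\lambda(\bar y)|}{\xi-1}\le1+\frac{2t}{\xi-2}\le1+t .
\ee
Integrating $h'/h=i+f$ along the same segment, with $|f|\le1/|y|$, gives
\be\label{A2}
\ln\Big|\frac{h(y)}{h^\#(y)}\Big|=\ln\Big|\frac{h(y)}{h(\bar y)}\Big|\le-2t+\int_{-t}^t\frac{d\sigma}{|\xi+i\sigma|}\le-2t+2\operatorname{arsinh}\frac t4 .
\ee
Equations (\ref{A1}) and (\ref{A2}) prove (\ref{key}). For $t>0$ we have $|r|\le e^{-t/2}<1$, and for $t=0$ the normalization condition gives $|r|<1$.

\section{Appendix B}

Here we justify the contour rotations, bound the errors and construct the extremal states.

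\paragraph{Sum rules and dispersion relation.}
Let $F$ be either $Z-1=2r/(1-r)$ or $2\ln(1-r)$. By (\ref{Rb}),
\be
|F|\le\frac{2R}{1-R}\le\frac{2(2+t)}{t}\,R(t).
\ee
When $\beta_k$ is bounded, the supremum of $|r|$ on the boundary of $\cS$ is less than one. By the Phragm\'en-Lindel\"of principle the same is true on all of $\cS$. So we also have $|F|\le\text{const}\times R(t)$, with a constant that depends on the state.

For $a\ge1$, the product formula for the Gamma function gives
\[
\Big|\frac{\Gamma(a)}{\Gamma(a+it)}\Big|^2\le\frac{\sinh\pi t}{\pi t}\le e^{\pi t}.
\]
The range $0\le a<1$ is reached with $\Gamma(s+1)=s\Gamma(s)$. Since $\pi/2<2$ and $p_N(a)\to0$ as $a\to\infty$, the top and right sides of a large rectangle do not contribute to the integral of $p_NF$. The integral over $s>0$ therefore equals the integral along $s=it$.

On that ray $|\Gamma(it)|^{-2}=t\sinh(\pi t)/\pi$, so $|p_N(it)|\le e^{-N}N^{-1}t\,e^{\pi t/2}$. Consequently
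\be\label{ray}
\int_0^\infty|p_N(it)F|\,dt\le\frac{4e^{-N}}N\int_0^\infty(1+t)\Big(1+\frac t2\Big)^3e^{-(2-\pi/2)t}\,dt<\frac{1800\,e^{-N}}N .
\ee
Taking real parts of the rotated integrals and using (\ref{id1}) and (\ref{id3}) gives (\ref{sum}).

Next integrate $p_N(Z-1)/(s-s_0)$ around the same contour, indented above $s_0$. This gives
\be
\mathrm P\!\!\int_0^\infty\frac{p_N\,(Z-1)}{s-s_0}\,ds=i\pi\,p_N(s_0)\big(Z(s_0)-1\big)+J,
\ee
where $J$ is the integral along the ray. Since $|it-s_0|\ge s_0$, Eq.~(\ref{ray}) gives $|J|\le1800\,e^{-N}/(Ns_0)$. The real part of this identity is (\ref{disp}).

\paragraph{Rotation with the CMB window.}
From $|j_\ell(y)|\le e^{|\IM y|}$ we have $|w_\ell|\le\text{const}\times e^{2D\IM k}/|k|$ on $\cS$. Both $|r|$ and $|\ln(1-r)|$ are at most $g(t)$. The inequality $-\ln(1-R)\le R/\sqrt{1-R}$, together with (\ref{Rb}), gives
\be\label{gb}
g(t)\le\Big(1+\sqrt{2/t}\Big)(1+t)\Big(1+\frac t2\Big)^2e^{-2t}.
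\ee
Apply Cauchy's theorem to a rectangle with base $[k_1,k_2]$. Because $x_0>D$, the top side vanishes as the height goes to infinity. The right side is then $O(1/k_2)$, and the left side has modulus at most $E_\ell/2$. This proves (\ref{rot}).

\paragraph{Size of the errors.}
Comparing power series gives $|j_\ell(k\chi)|\le i_\ell(|k|D)$ for $\chi\le D$, where $i_\ell$ is the modified spherical Bessel function. All terms of the expansion
\[
e^{a\cosh\theta}=\sum_\ell(2\ell+1)\,i_\ell(a)\,P_\ell(\cosh\theta)
\]
are positive. Moreover $P_\ell(\cosh\theta)\ge\binom{2\ell}{\ell}4^{-\ell}e^{\ell\theta}\ge e^{\ell\theta}/(2\ell+1)$. It follows that $i_\ell(a)\le e^{a\cosh\theta-\ell\theta}$.

On the ray $k=k_1+it/x_0$ we have $|k|x_0\le4+t$. Since $n_s\le1$, we also have $|\cP_{\BD}(k)/k|\le\cP_{\BD}(k_1)/k_1$. Hence
\be
|w_\ell|\le\frac{\Lambda_\ell}{k_1}\,e^{2\gamma(4+t)-2\ell\theta}.
\ee
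This gives the first bound in (\ref{err}), with
\be
c(\gamma)=\frac12e^{8\gamma}\int_0^\infty g(t)\,e^{2\gamma t}\,dt,\qquad c(3/4)\le\frac12e^6\big(54+21\sqrt\pi\big)<1.9\times10^4,
\ee
where we used (\ref{gb}). The bound on $E'_\ell$ follows by inserting $|j_\ell(y)|\le y^\ell/(2\ell+1)!!$ in (\ref{cl}) for $k<k_1$. The Sachs-Wolfe value of $\Lambda_\ell$ follows from $\int_0^\infty j_\ell^2\,dy/y=1/[2\ell(\ell+1)]$.

\paragraph{Extremal states.}
Let $a=1-1/U$, $0<\varrho<1$ and $\psi=e^{2ikx_0}$. Define
\be
m=ikY,\qquad Y=\frac{1-\sigma}{1+\sigma},\qquad\sigma=\frac{a\varrho}{1-(1-a)\varrho\psi}.
\ee
For $\IM k\ge0$ we have $|\sigma|\le a\varrho/(1-(1-a)\varrho)<1$. So $Y$ stays in a compact subset of the right half-plane, and it is real on the imaginary axis. The harmonic function $\IM m=\RE(kY)$ is $O(|k|)$, positive for $k>0$, and zero on the imaginary axis. By the Phragm\'en-Lindel\"of and minimum principles it is positive in the quadrant. Thus (P) holds.

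For $\nu=3/2$ we have $h\propto e^{iy}(1+i/y)$. For real $y\ge4$, Eq.~(\ref{ratio}) gives $r=r_\infty+O(1/y)$ with $r_\infty=\psi\sigma$. At fixed $\varrho$, $|r|$ stays below a constant less than one that does not depend on $x_0$.

Let $x_0\to\infty$ at fixed $\varrho$. Then $E_\ell\to0$ by (\ref{err}). By the Riemann-Lebesgue lemma, averages with $w_\ell$ become averages over the phase of $\psi$, with $r$ replaced by $r_\infty$. For $r_\infty$ one finds
\be
\frac1u=\frac1U+a\,\frac{1-\varrho^2}{|1-\varrho\psi|^2},\qquad
n=\frac{a^2\varrho^2}{|1-\varrho\psi|^2/U+a(1-\varrho^2)} .
\ee

Now let $\varrho\to1$. We have $u\le U$ and $u\to U$ almost everywhere, so the mean of $u$ tends to $U$. From $\ln(1+X)\le\sqrt X$,
\be
0\le\ln\frac Uu\le\frac{\sqrt{aU(1-\varrho^2)}}{|1-\varrho\psi|}.
\ee
The mean of the right side tends to zero, so the mean of $\ln u$ tends to $\ln U$.

The function $\ln(1-r_\infty)$ is analytic in $|\psi|\le1$ and vanishes at $\psi=0$, so its mean is zero. By (\ref{id1}), the mean of $\ln(1+n)$ then also tends to $\ln U$. Finally, the mean of $n$ diverges by Fatou's lemma. A diagonal sequence in $x_0$ and $\varrho$ gives (\ref{sharp}).

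\end{document}
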